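# The Exact Price of Anarchy of Bin Packing with Selfish Items

Claude

*Autonomous unpublished manuscript*

## Abstract

In the bin packing game, the unit cost of a bin is divided among its items in proportion to their sizes. The asymptotic Price of Anarchy of this game has been known since 2008 to lie between 1.641632 and 1.642858. We show that it equals

$$1+\frac12+\frac3{22}+\frac7{1166}+\frac{15}{271678}+\cdots=1.642422\ldots$$

More generally, we determine the Price of Anarchy of the parametric game, where sizes are at most $\alpha$, for every $\alpha\in(0,1]$. The upper bound holds with an additive constant of 2. Its proof uses a weighting function whose breakpoints and slopes are read off the equilibrium being analyzed.

## 1 Introduction and motivation

The Bin Packing problem asks for a partition of a set of items into the fewest possible bins of capacity 1. When the items belong to different users who split the price of each bin, every user looks for the fullest bin that has room for its item. A packing in which nobody wishes to move can still be wasteful, and the Price of Anarchy [7] measures the worst possible waste.

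Chapters 3 and 4 of Kleiman's thesis [6] confine this quantity to a short interval, for the classic and the parametric game respectively. The thesis leaves the exact values open and conjectures that its lower bounds are tight. We find all of these values. Each lies strictly inside the corresponding interval.

## 2 The model

An instance $G$ of the game $BP(\alpha)$ is a finite set of items with sizes in $(0,\alpha]$. The classic game is $BP(1)$. We use the same letter for an item and its size. The *load* of a bin $B$ is the total size of its items, and it may not exceed 1. The *gap* $g(B)$ is 1 minus the load. An item $x\in B$ pays $x/(1-g(B))$.

A packing is a pure Nash equilibrium, or an *NE packing*, if no item can lower its payment by moving alone to another bin. Moving to an empty bin never helps. An item $x\in B$ fits into $B'$ if $x\le g(B')$, and it then gains by moving exactly if $g(B')<x+g(B)$. Hence a packing is an NE if and only if, for all distinct bins $B,B'$ and all $x\in B$,

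$$g(B')<x\qquad\text{or}\qquad g(B')\ge x+g(B).\tag{1}$$

Let $SC(b)$ be the number of bins of a packing $b$, let $OPT(G)$ be the minimum of this number, and let $NE(G)$ be the set of NE packings. The asymptotic Price of Anarchy is

$$PoA(\alpha)=\limsup_{n\to\infty}\ \sup_{\substack{G\in BP(\alpha)\\ OPT(G)=n}}\ \max_{b\in NE(G)}\frac{SC(b)}{n}.$$

Throughout, $t\ge1$ is the integer with $\frac1{t+1}<\alpha\le\frac1t$, and for $j\ge0$ we put

$$m_j=(t+1)2^j,\qquad a_j=1/m_j.$$

## 3 Related work and our contributions

The game was introduced by Bilò [1], who showed that $8/5\le PoA(1)\le5/3$. Epstein and Kleiman [3], [6, Chapter 3] proved

$$\sum_{j\ge1}2^{-j(j-1)/2}\le PoA(1)\le\frac{23}{14}.$$

Yu and Zhang [9] obtained the same lower bound independently. For $t\ge2$, Epstein, Kleiman and Mestre [4], [6, Chapter 4] proved

$$\frac{t^2+\sum_{j\ge1}(t+1)^{-j}2^{-j(j-1)/2}}{t^2-t+1}\le PoA(\alpha)\le\frac{2t^3+t^2+2}{(2t+1)(t^2-t+1)}.$$

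Dósa and Epstein [2] later gave a new lower bound for the classic game. We know of no improvement of the upper bounds. In particular, Wang and Zhang [8] quote the upper bound of [3] and describe the gap as open.

Our result is the following.

**Theorem 1.** *For every integer $t\ge1$ and every $\alpha\in(\frac1{t+1},\frac1t]$, the value of $PoA(\alpha)$ is*

$$\rho_t=\frac1{t^2-t+1}\left(t^2+\sum_{j=1}^{\infty}\frac{m_j-2}{2}\prod_{i=1}^{j}\frac4{m_i^2-3m_i+4}\right).$$

| $t$ | Lower bound in [6] | Exact value $\rho_t$ | Upper bound in [6] |
|---|---|---|---|
| 1 | 1.641632 | **1.642422** | 1.642857 |
| 2 | 1.464571 | **1.465556** | 1.466667 |
| 3 | 1.326180 | **1.326406** | 1.326530 |
| 4 | 1.247771 | **1.247839** | 1.247863 |
| 5 | 1.199102 | **1.199127** | 1.199134 |

Table 1: Summary of results.

Our construction keeps the framework of [3, 4], with phases of geometrically decreasing sizes and chains of perturbed items that are paired differently in the two packings. Such chains go back to the analysis of First Fit [5]. The gain over [3, 4] comes from bins with two oversized items, each of which supplies undersized items for many other bins. Only the abstract of [2] was available to us, and it does not state the value obtained there. We therefore claim no priority for the *lower* bound in the case $t=1$.

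The main contribution is the matching upper bound for all $t\ge1$. It uses the classical technique of weighting functions [5]. Weights that depend on the equilibrium also appear in [4], and Claim 7 below resembles a telescoping argument used there for the Subset Sum algorithm. Our proofs do not rely on any earlier result.

## 4 Price of Anarchy in the Bin Packing game

We first express $\rho_t$ through a recurrence. Put

$$h_j=\frac{m_j}{m_j-1}\quad(j\ge0),\qquad N_0=t^3,\qquad N_j=\frac{(m_j-1)(m_j-2)}2\quad(j\ge1),$$

and define

$$d_j=\sum_{i\ge j}\frac{N_i}{(N_j+1)\cdots(N_i+1)}\,h_i .$$

The coefficients of the $h_i$ telescope to 1, so $d_j$ is a weighted average of $h_j>h_{j+1}>\cdots>1$. Thus

$$1<d_j\le h_j,\qquad (N_j+1)d_j=N_jh_j+d_{j+1}.\tag{2}$$

We have $N_0+1=(t+1)(t^2-t+1)$ and $N_0h_0=t^2(t+1)$. For $i\ge1$ we have $N_i+1=(m_i^2-3m_i+4)/2$ and $N_ih_i=(t+1)2^i(m_i-2)/2$. A termwise comparison now gives $d_0=\rho_t$.

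We also use the notation

$$\Delta_j=d_j-d_{j+1},\qquad D_j=d_j+\Delta_j,\qquad c_j=1-d_j(1-a_j),$$

and we set $k_0=t$ and $k_j=(m_j-2)/2$ for $j\ge1$. Note that $k_j\ge1$ for all $j$.

**Observation 2.**

*(a) For $j\ge0$, we have $0<\Delta_j\le\frac1{m_j-1}$ and $d_{j+1}<D_{j+1}\le d_j$.*

*(b) We have $a_0\Delta_0=t^2c_0$, and $a_j\Delta_j=k_jc_j$ for $j\ge1$. In particular, $0<c_j\le a_j\Delta_j$ for all $j\ge0$.*

*(c) We have $2\Delta_1\le(1+\frac1t)\Delta_0$.*

**Proof.** (a) By (2), $\Delta_j\le h_j-1=1/(m_j-1)$. Using (2) again, together with $N_j\ge m_j-1$,

$$\Delta_j=\frac{N_j}{N_j+1}(h_j-d_{j+1})\ge\frac{N_j}{N_j+1}\cdot\frac{m_j}{(m_j-1)(2m_j-1)}\ge\frac1{2m_j-1}\ge\Delta_{j+1}.\tag{3}$$

This gives $\Delta_j>0$ and $D_{j+1}\le d_j$.

(b) By (2), $\Delta_j=N_j(h_j-d_j)=N_jh_jc_j$. Hence $a_j\Delta_j=N_jc_j/(m_j-1)$.

(c) By (2), $d_2-1\ge\frac{N_2}{N_2+1}(h_2-1)\ge\frac1{m_2}$. Therefore

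$$2\Delta_1\le\frac2{2t+1}-\frac1{2t+2}=\frac1{2t+1}\left(1+\frac1{2t+2}\right).$$

The first inequality of (3) gives

$$\left(1+\frac1t\right)\Delta_0\ge\frac1{2t+1}\left(1+\frac{2t-1}{t^2-t+1}\right).$$

It remains to note that $(2t-1)(2t+2)\ge t^2-t+1$ for $t\ge1$. □

### 4.1 A lower bound: construction

**Theorem 3.** *For every $\alpha\in(\frac1{t+1},\frac1t]$, we have $PoA(\alpha)\ge\rho_t$.*

**Proof.** Fix $s\ge1$, and let $n_0$ be a positive multiple of $\prod_{j=1}^s(N_j+1)$. For $1\le j\le s$ define the integers

$$z_j=\frac{n_{j-1}}{N_j+1},\qquad n_j=2z_j.$$

We describe the items together with a packing $b$, in phases $0,\ldots,s$. An item of phase $j$ has size $a_j+u\theta_j$ for an integer $u$, called its *offset*. The small numbers $\theta_j>0$ are chosen afterwards. Every bin of phase $j$ consists of $m_j-1$ items of that phase. If their offsets sum to $\sigma$, the gap of the bin is $a_j-\sigma\theta_j$.

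*Phase 0.* Let $E_0=t(t-1)n_0$. There are two kinds of bins.

- Each of $tn_0$ bins has one *large* item of offset $tE_0+1$ and $t-1$ items of offset $-E_0$.
- For each $1\le i\le E_0$, one bin has items of offsets $E_0+i$ and $-(i-1)$, and $t-2$ items of offset 0. There are no such bins if $t=1$.

This gives $t^2n_0$ bins, each with offset sum $E_0+1$.

*Phase $j\ge1$.* Let $\ell_j=(m_j-3)z_j$ and $E_j=m_j\ell_j$. Again there are two kinds of bins.

- Each of $z_j$ bins has two *large* items of offset $(m_j-3)E_j+1$ and $m_j-3$ items of offset $-E_j$. Its offset sum is $(m_j-3)E_j+2$.
- For each $1\le i\le\ell_j$, one bin has three items of offsets $E_j-1$, $im_j$ and $-(i-1)m_j-1$, and $m_j-4$ items of offset $-1$. Its offset sum is $E_j+2$.

This gives $(m_j-2)z_j$ bins. The following properties can be read off the definitions.

- **(P1)** In every phase $j$, all offsets are at least $-E_j$, and the offset sum of each bin exceeds $E_j$.
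- **(P2)** In every phase $j\ge1$, the offset of an item is at most the offset sum of its bin minus 1.

Let $M\ge1$ bound the absolute values of all offsets and of all offset sums of bins. Put $\theta_{j+1}=(t+s)M\theta_j$ for $0\le j\le s$, and take $\theta_0>0$ so small that

$$\theta_{s+1}<\min\{a_s/2,\ \alpha-a_0\}.$$

Then the sizes in phase $j$ lie in $(a_{j+1},\alpha]$, and the gaps in phase $j$ lie in $(a_{j+1},a_j)$. So $b$ is a feasible packing of an instance $G\in BP(\alpha)$.

**Claim 4.** $OPT(G)\le(t^2-t+1)n_0+s+1$.

**Proof.** Pack the large items of phase 0 into $n_0$ bins, $t$ in each, and call these bins *open*. If $t\ge2$, then for each $1\le i<E_0$ form a bin with items of offsets $-E_0$, $E_0+i$ and $-i$, and $t-2$ items of offset 0. Its load is exactly 1. The remaining $t+1$ items of phase 0 fit into two bins. So phase 0 uses at most $n_0+E_0+1$ bins.

We maintain the following invariant. After phase $j$ there are $n_j$ open bins, each consisting of $t$ large items of phase 0 and one large item of each of the phases $1,\ldots,j$. The load of such a bin is at most

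$$ta_0+a_1+\cdots+a_j+(t+j)M\theta_j\le1-a_j+\theta_{j+1}<1.$$

In phase $j\ge1$, put the $2z_j=n_j$ large items into distinct open bins. Only these bins stay open. The number of the other bins that were open is

$$n_{j-1}-2z_j=(N_j-1)z_j=m_j\ell_j/2.$$

Each of them has free space at least $2a_j-\theta_j$, so it can take any two items of phase $j$ whose offsets sum to at most $-1$. We use the following pairs of offsets:

- $\ell_j$ pairs $(-E_j,\,E_j-1)$;
- the pair $(im_j,\,-im_j-1)$ for each $1\le i<\ell_j$;
- $(m_j-4)\ell_j/2$ pairs $(-1,-1)$.

These are $m_j\ell_j/2-1$ pairs, so all of them can be placed. Two items remain, of offsets $\ell_jm_j$ and $-1$, and they share one new bin. The total is at most $n_0+E_0+1+s$ bins. □

**Claim 5.** *The packing $b$ is an NE.*

**Proof.** Let $x$ belong to a bin $B$ of phase $j$, and let $B'\ne B$ be a bin of phase $i$. If $i>j$, then $g(B')<a_{j+1}<x$. If $i=j$, then (P1) gives $g(B')<a_j-E_j\theta_j\le x$. If $i<j$, then (P2) gives

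$$x+g(B)\le2a_j-\theta_j\le a_i-M\theta_i\le g(B').$$

Thus (1) holds. □

Finally,

$$SC(b)=t^2n_0+\sum_{j=1}^s\frac{m_j-2}{2}\,n_j,\qquad n_j=n_0\prod_{i=1}^j\frac4{m_i^2-3m_i+4}.$$

For fixed $s$, $OPT(G)$ tends to infinity with $n_0$, since the total size of the items does. The theorem follows from Claims 4 and 5 by letting first $n_0$ and then $s$ tend to infinity. □

### 4.2 An upper bound

**Theorem 6.** *For every $G\in BP(\frac1t)$ and every NE packing $b$ of $G$,*

$$SC(b)\le\rho_t\cdot OPT(G)+2.$$

**Proof.** Call a bin $B$ of $b$ *regular* if all of its items are larger than $g(B)$, and *exceptional* otherwise. We will define weights $w(x)\ge x$ such that every regular bin has weight at least 1, while every set of total size at most 1 has weight at most $d_0=\rho_t$. The exceptional bins are handled by the next claim.

**Claim 7.** *The gaps of the exceptional bins sum to less than 2.*

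**Proof.** Let these gaps be $g_1\ge\cdots\ge g_q$, where we may assume $q\ge2$. Choose an item $x_i\le g_i$ in the $i$-th bin. Applying (1) to $x_i$ gives $g_{i+1}<x_i$ for $i<q$, and $g_{i-1}\ge x_i+g_i$ for $i>1$. Hence $g_{i+1}<g_{i-1}-g_i$ for $1<i<q$, and summing gives $g_3+\cdots+g_q\le g_1<1$. Also $g_2<x_1\le1-g_1$, so $g_1+g_2<1$. □

We now extract thresholds from $b$. Put $\gamma_{-1}=1$. For $j\ge0$, let $\gamma_j$ be the largest gap of a regular bin that contains an item of size at most $\gamma_{j-1}$. If there is no such bin, put $\gamma_j=0$.

**Claim 8.** *Let $j\ge1$. If an item $x\le\gamma_{j-1}$ lies in a regular bin $B$, then $x+g(B)\le\gamma_{j-1}$. Consequently $\gamma_j\le\gamma_{j-1}/2$. Moreover, $\gamma_j<a_j$ for all $j\ge0$.*

**Proof.** Since $\gamma_{j-1}\ge x>g(B)$, the number $\gamma_{j-1}$ is the gap of a bin other than $B$. By (1), $\gamma_{j-1}\ge x+g(B)>2g(B)$. This proves the first two assertions.

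For the last one, it suffices to show $\gamma_0<a_0$. A bin with at most $t-1$ items has gap at least $1/t$, so it is exceptional. A regular bin with gap $g$ therefore has at least $t$ items. Then $1-g>tg$, that is, $g<a_0$. □

Let $K\ge0$ be the least index with

$$d_K(1-\gamma_K)\ge1.$$

It exists, because the instance is finite and so $\gamma_j=0$ for large $j$. We partition $(0,1]$ into classes. For $0\le j<K$, *class $j$* is $(\gamma_j,\gamma_{j-1}]$. *Class $K$* is $(0,\gamma_{K-1}]$.

For $j<K$, put $\varepsilon_j=a_j-\gamma_j>0$. The inequality $d_j(1-\gamma_j)<1$ says that $d_j\varepsilon_j<c_j$. We can therefore write

$$L_j(x):=d_ja_j+c_j\frac{x-a_j}{\varepsilon_j}=d_jx+\lambda_j(x-a_j)\qquad\text{with }\lambda_j>0.\tag{4}$$

Also put

$$P_j=d_ja_j+k_jc_j,\qquad e_0=D_1,\qquad e_j=d_j\quad(j\ge1).$$

By Observation 2, we have $D_{j+1}\le e_j\le d_j$ for all $j$, and

$$P_0=a_0\left(d_0+\frac{\Delta_0}t\right),\qquad P_j=a_jD_j\quad(j\ge1).\tag{5}$$

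The weighting function is

$$w(x)=\begin{cases}\min\bigl\{L_j(x),\ \max\{P_j,\ e_jx\}\bigr\}&\text{if $x$ has class $j<K$},\\[2pt] d_Kx&\text{if $x$ has class $K$}.\end{cases}$$

The weight $w(S)$ of a set $S$ is the sum of the weights of its items.

**Claim 9.** *Let $0\le j<K$.*

*(a) If $x$ has class $j$, then $w(x)\ge d_ja_j-c_j\ge d_{j+1}a_j$.*

*(b) If $x$ has class $j$ and $x\ge a_j$, then $w(x)\ge e_jx$. If $x$ has class $j$ and $x\le a_j$, then $w(x)\le d_jx$.*

*(c) If $x$ has class at most $j$, then $w(x)\ge d_{j+1}x$.*

*(d) If $x$ has class greater than $j$, then $w(x)\le D_{j+1}x\le d_jx$.*

*Furthermore, $w(x)\ge x$ for all $x$.*

**Proof.** In (a), the first inequality follows from $x>a_j-\varepsilon_j$, and the second from Observation 2(b). Part (b) follows from (4) and $e_j\le d_j$.

By (a) and (b), a size $x$ of class $i<K$ has weight at least $d_{i+1}x$. This gives (c). It also gives $w(x)\ge x$, since every $d_i$ exceeds 1.

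For (d), let $x$ have class $i>j$. If $i=K$ or $x\le a_i$, then $w(x)\le d_ix\le D_ix$. Otherwise (5) gives $w(x)\le\max\{P_i,d_ix\}\le D_ix$. Finally, $D_i\le D_{j+1}\le d_j$ by Observation 2(a). □

**Claim 10.** *Every regular bin has weight at least 1.*

**Proof.** Let $B$ be a regular bin with gap $g$, and let $j$ be the class of its smallest item. Then $g\le\gamma_j$ by the definition of $\gamma_j$. If $j=K$, every item satisfies $w(x)\ge d_Kx$, and so $w(B)\ge d_K(1-\gamma_K)\ge1$.

Assume that $j<K$. We omit the index $j$ from $m,a,d,c,k,\varepsilon$ and $\Delta$, and we put $\eta=a-g\ge\varepsilon$. The load of $B$ is $(m-1)a+\eta$, and $(m-1)da=1-c$.

We use two facts about collections of class $j$ sizes. First, any $m$ such sizes have weight at least $md_{j+1}a>1$, by Claim 9(a). Second, suppose that $x_1,\ldots,x_{m-1}$ have class $j$ and sum to $1-g$. Put $u_i=(x_i-a)/\varepsilon$. Since $w\ge\min\{L_j,P_j\}$ on class $j$,

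$$u_i>-1,\qquad \sum_iu_i=\frac\eta\varepsilon\ge1,\qquad \sum_iw(x_i)\ge1-c+c\sum_i\min\{u_i,k\}.\tag{6}$$

For such a collection it is therefore enough to show that $\sum_i\min\{u_i,k\}\ge1$. This is immediate if no $u_i$ exceeds $k$.

**Case (1): $j=0$.** All items have class 0, and there are at least $t=m-1$ of them. By the first fact, we may assume that there are exactly $t$. If some $u_i$ exceeds $k=t$, then $\sum_i\min\{u_i,k\}\ge t-(t-1)=1$, as required.

In the remaining cases $j\ge1$. Then $\varepsilon<c\le a\Delta\le a/3$, so $\gamma_{j-1}\ge2\gamma_j>a$. Call a size *short* if it lies in $(\gamma_j,a)$. Short sizes have class $j$. By Claim 9, every size $y>\gamma_j$ satisfies

$$w(y)\ge da-c\ge dy-c\ \text{ if $y$ is short},\qquad w(y)\ge dy\ \text{ otherwise}.\tag{7}$$

**Case (2): $j\ge1$, and $B$ contains an item $x\ge2a$.** Since $2a=a_{j-1}>\gamma_{j-1}$, the class of $x$ is at most $j-1$. We have $w(x)\ge D_jx$, by Claim 9(b) if the class is $j-1$, and by Claim 9(c) and $d_{j-1}\ge D_j$ otherwise. Thus

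$$w(x)\ge dx+2a\Delta=dx+(m-2)c.$$

If $B$ has at least $m-3$ short items, then $x$ together with $m-3$ of them has weight at least

$$2da+(m-2)c+(m-3)(da-c)=(m-1)da+c=1.$$

Otherwise, (7) gives

$$w(B)\ge d(1-g)+(m-2)c-(m-3)c\ge d(1-a)+c=1.$$

**Case (3): $j\ge1$, and all items of $B$ are smaller than $2a$.** For the purpose of estimating $w(B)$, replace each item $x\in(\gamma_{j-1},2a)$ by two halves. The function $w$ is kept fixed. The halves are short by Claim 8, and Claim 9 gives $2w(x/2)\le dx\le w(x)$. So the total weight does not increase.

We obtain sizes $x_1,\ldots,x_r$ of class $j$ with sum $1-g$. Each satisfies $x_i+g\le2a$. For an original item this follows from Claim 8, and for a half it follows from $x_i<a$ and $g<a$. Equivalently,

$$x_i-a\le\eta\qquad(1\le i\le r).\tag{8}$$

The case $r\ge m$ is covered by the first fact above.

**Case (3.1): $r=m-1$.** We use (6). If exactly one $u_i$ exceeds $k$, then $u_i\le\eta/\varepsilon$ by (8). The other terms thus have a nonnegative sum, and $\sum_i\min\{u_i,k\}\ge k\ge1$. If at least two of the $u_i$ exceed $k$, then

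$$\sum_i\min\{u_i,k\}\ge2k-(m-3)=1.$$

**Case (3.2): $r\le m-2$.** Let $p$ be the number of short sizes among the $x_i$. By (8),

$$a+\eta\le\sum_i(x_i-a)\le(m-2-p)\eta.$$

Hence $a\le(m-3-p)\eta$. Since $(p+1)+(m-3-p)=2k$, it follows that

$$(p+1)a\le(p+1)(m-3-p)\eta\le k^2\eta.$$

Observation 2 gives $c=a\Delta/k$ and $k\Delta\le1$, so $(p+1)c\le\eta$. By (7),

$$w(B)\ge d(1-a+\eta)-pc=1+d\eta-(p+1)c\ge1.\qquad\square$$

We turn to the bins of an optimal packing. We first bound the weight that fits into a space of size $2a_j$.

**Claim 11.** *Let $1\le j\le K$. If the items of a set $S$ have classes at least $j$ and total size at most $2a_j$, then $w(S)\le2a_jd_j$.*

**Proof.** We use downward induction on $j$. The case $j=K$ holds by the definition of $w$.

Let $j<K$. Let $H$ be the set of class $j$ items of $S$, let $r=|H|$, and let $X$ be the total size of $H$. By Claim 9(d), every item outside $H$ satisfies $w(x)\le d_jx$. So we are done if $w(H)\le d_jX$. By (4),

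$$w(H)\le d_jX+\lambda_j(X-ra_j),$$

which settles the cases $r=0$ and $r\ge2$.

It remains to consider $H=\{x\}$ with $w(x)>d_jx$. Then $x>a_j$ by Claim 9(b), and $w(x)\le P_j$ because $e_j=d_j$. The other items have total size less than $a_j=2a_{j+1}$. By induction and (5),

$$w(S)\le a_jD_j+a_jd_{j+1}=2a_jd_j.\qquad\square$$

**Claim 12.** *Every set $S$ of total size at most 1 satisfies $w(S)\le d_0$.*

**Proof.** This is immediate for $K=0$, so let $K\ge1$. Let $H$ consist of the class 0 items of $S$ that have weight at most $P_0$. Let $r=|H|$, and let $X$ be the total size of $H$.

Every item outside $H$ satisfies $w(x)\le D_1x\le d_0x$. For class 0 this follows from the definition of $w$, and for the other classes from Claim 9(d). If $X\le ra_0$, then (4) gives $w(H)\le d_0X$, and we are done.

Assume that $X>ra_0$. Then $r\le t$, and $S\setminus H$ has total size less than $(t+1-r)a_0$.

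Suppose first that $r=t$. A class 0 item smaller than $a_0$ has weight at most $d_0a_0\le P_0$, so $S\setminus H$ has no item of class 0. Claim 11 with $j=1$, together with (5), gives

$$w(S)\le tP_0+a_0d_1=a_0(td_0+\Delta_0+d_1)=d_0.$$

Suppose now that $r\le t-1$. Since $P_0\ge a_0D_1$,

$$\begin{aligned}w(S)&\le rP_0+(t+1-r)a_0D_1\\&\le(t-1)P_0+2a_0D_1\\&=d_0-a_0\left[\left(1+\tfrac1t\right)\Delta_0-2\Delta_1\right].\end{aligned}$$

The last expression is at most $d_0$ by Observation 2(c). □

Let $W$ be the total weight of all items. A regular bin has weight at least 1 by Claim 10, and an exceptional bin $B$ has weight at least $1-g(B)$ by Claim 9. Claim 7 therefore gives $SC(b)\le W+2$. Applying Claim 12 to the bins of an optimal packing gives $W\le d_0\cdot OPT(G)=\rho_t\cdot OPT(G)$. □

Theorem 1 follows from Theorems 3 and 6.

**Comment 13.** *Summation by parts gives*

$$\rho_t=h_0-\sum_{i\ge0}\frac{h_i-h_{i+1}}{(N_0+1)\cdots(N_i+1)},$$

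*and this expression is strictly increasing in each $N_j$. The lower bounds of [6] are obtained by replacing $N_j$ with $m_j-1$ for all $j\ge1$, which is a strict decrease whenever $m_j>4$. The upper bounds of [6] are obtained by letting $N_2\to\infty$ when $t=1$, and $N_1\to\infty$ when $t\ge2$. Hence $\rho_t$ lies strictly between those bounds for every $t$.*

## 5 Summary and conclusions

We have determined the asymptotic Price of Anarchy of the bin packing game with proportional cost sharing, for every bound $\alpha$ on the item sizes. It depends only on $\lfloor1/\alpha\rfloor$, and in the classic game it equals $1.642422\ldots$. For every $\alpha$ it is strictly larger than the value conjectured in [6].

The two halves of the proof meet in Case (3.1) of Claim 10. The extreme configuration there has two oversized items and $m_j-3$ items barely larger than $\gamma_j$, and this is the type of bin on which the construction is built.

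## References

[1] V. Bilò. On the packing of selfish items. In *Proc. 20th International Parallel and Distributed Processing Symposium (IPDPS)*, 2006.

[2] G. Dósa and L. Epstein. A new lower bound on the price of anarchy of selfish bin packing. *Information Processing Letters*, 150:6–12, 2019.

[3] L. Epstein and E. Kleiman. Selfish bin packing. *Algorithmica*, 60(2):368–394, 2011. Preliminary version in ESA 2008.

[4] L. Epstein, E. Kleiman and J. Mestre. Parametric packing of selfish items and the Subset Sum algorithm. *Algorithmica*, 74(1):177–207, 2016. arXiv:0907.4311.

[5] D. S. Johnson, A. Demers, J. D. Ullman, M. R. Garey and R. L. Graham. Worst-case performance bounds for simple one-dimensional packing algorithms. *SIAM Journal on Computing*, 3(4):299–325, 1974.

[6] E. Kleiman. *Packing, Scheduling and Covering Problems in a Game-Theoretic Perspective*. Ph.D. thesis, University of Haifa. arXiv:1110.6407, 2011.

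[7] E. Koutsoupias and C. H. Papadimitriou. Worst-case equilibria. In *Proc. 16th Symposium on Theoretical Aspects of Computer Science (STACS)*, 1999.

[8] C. Wang and G. Zhang. Best cost-sharing rule design for selfish bin packing. arXiv:2204.09202, 2022.

[9] G. Yu and G. Zhang. Bin packing of selfish items. In *Proc. 4th Workshop on Internet and Network Economics (WINE)*, 2008.
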